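# Self-play in zero-sum Markov games with regret $\sqrt{S(A+B)K}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the total exploitability of the Markov policies executed during $K$ episodes of self-play in an unknown zero-sum Markov game with $S$ states, $A$ and $B$ actions, and horizon $H$. Previous $\sqrt K$ bounds grow at least as $\sqrt{SABK}$. We give a model-free algorithm with regret $\tilde O(H^4\sqrt{S(A+B)K})$, and a variant with leading term $\tilde O(H^3\sqrt{S(A+B)K})$. The bounds hold for every game, hence for every prior. A Bayesian lower bound shows that the dependence on $S,A,B,K$ is optimal up to logarithms.

## 1. Problem and results

We use the model and regret of Zhang, Bai, Hu, Wang and Li [1]. The game has rewards $r_h(s,a,b)\in[0,1]$, unknown kernels $P_h(\cdot\mid s,a,b)$ for $h\in[H]$, and a fixed initial state $s_1$. In episode $k$ the learner chooses Markov policies $\mu^k,\nu^k$ for the two players. The players draw their actions independently, and the trajectory is observed. With $V^*$ the Nash value, define
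$$\mathrm{Ex}(\mu)=V_1^*(s_1)-\min_\nu V_1^{\mu,\nu}(s_1),\qquad \mathrm{Reg}_K=\sum_{k=1}^K\mathrm{Ex}(\mu^k).$$
The Bayesian regret is $\mathbb E\,\mathrm{Reg}_K$ when the kernels are drawn from a prior. Throughout, $d=A+B$.

### Previous results

- The main theorem of [1] gives Bayesian regret $8H^2S^{3/2}AB\sqrt{K\log(SKH)}$ by information-directed sampling.
- The best $\sqrt K$ bound I know is $\tilde O(\sqrt{H^3SABK}+H^3S^2AB)$, for Nash-VI (Liu, Yu, Bai and Jin [3]). The gap between $AB$ in upper bounds and $A+B$ in lower bounds goes back to Bai and Jin [2].
- V-learning [4, 5] outputs an $\varepsilon$-equilibrium after $\tilde O(H^5Sd/\varepsilon^2)$ episodes, but does not control the policies it executes. Committing to its output gives regret $\tilde O(H^2(Sd)^{1/3}K^{2/3})$.
- For *matrix* games, Y. Zhang [6], improving on [7], recently obtained duality gap $\tilde O(\sqrt{d/t})$ for the strategies played in round $t$.
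- The recent Markov game bounds in [8, 9] evaluate $\mu^k$ against the opponent actually faced, and do not bound exploitability. The last-iterate bound in [10], for uncoupled players, has rate $t^{-1/4}$ and assumes bounded hitting times.

### New results

For $\delta\in(0,1]$ let $\iota=\log(8HSdK^2/\delta)$. All implied constants are absolute.

**Theorem 1.** There is a model-free algorithm, using $O(HSd)$ memory and $O(Hd)$ operations per episode, such that in every game, with probability at least $1-\delta$,
$$\mathrm{Reg}_K=O\big(H^4\iota^2\sqrt{S(A+B)K}\big).$$
With another setting of one parameter it satisfies, with the same probability,
$$\mathrm{Ex}(\mu^k)=O\big(H^{9/2}\iota^{5/2}\sqrt{S(A+B)/k}\big)\quad\text{for every }k\le K.$$

**Theorem 2.** There is a polynomial-time algorithm such that in every game, taking $\delta=1/K$,
$$\mathbb E\,\mathrm{Reg}_K=O\big(H^3\iota^{3/2}\sqrt{S(A+B)K}+H^4S^2AB\,\iota^3\big).$$

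With $\delta=1/K$, both theorems bound the Bayesian regret under every prior.

**Proposition 3.** Let $S,A,B\ge2$, $H\ge3$ and $K\ge Sd$. There is a prior under which every algorithm has Bayesian regret at least $(H-2)\sqrt{S(A+B)K}/32$.

So for each fixed $H\ge3$, the worst-case Bayesian regret and the minimax regret are both $\tilde\Theta(\sqrt{S(A+B)K})$ throughout the range $K\ge Sd$. At fixed $H$, this improves [1] by a factor $SAB/\sqrt{A+B}$ and [3] by a factor $\sqrt{\min(A,B)}$, up to logarithms. To my knowledge these are the first $\sqrt K$ bounds on this regret in Markov games that replace $AB$ by $A+B$.

The dependence on $H$ is not settled. The leading term of [3] remains smaller when $\min(A,B)\lesssim H^3$. As in [1], the min-player serves as an explorer, and a second run with the roles exchanged gives the guarantee for the min-player. The algorithms do not use information-directed sampling.

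### Approach

As in V-learning, each pair $(h,s)$ runs a local learner that keeps an interval around its Nash value, with a monotone lower end. Internally it runs exponential weights with fixed share [11]. The max-player executes a moving average of the internal iterates, and is penalized for large importance weights. Executing averages appears in [12], and averaging with a variance-absorbing correction is the basis of [6].

Markov games add two difficulties.

1. Uncertainty shrinks only at next states that are actually visited, whereas the internal iterates put their weight elsewhere. Losing a constant factor per step to this mismatch would give a bound exponential in $H$. Our penalty and stopping rule make the *squared* interval widths propagate with factor $1+O(1/H)$ (Lemma 5).
2. A best response may visit states that the executed pair does not. Theorem 1 handles this with sequential tests, called audits. Theorem 2 uses an optimistic planner.

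## 2. The local learner

Put $v_h=V_h^*/H$ and $M_{h,s}(a,b)=r_h(s,a,b)/H+(P_hv_{h+1})(s,a,b)\in[0,1]$. By the Bellman equation, the matrix game $M_{h,s}$ has value $v_h(s)$. Set
$$\alpha=\frac1{10H},\qquad \xi=\frac1{2K},\qquad N=\begin{cases}4d\iota/\alpha^3&\text{with audits (Theorem 1)},\\ d/\alpha&\text{without audits (Theorem 2)}.\end{cases}$$

Each *node* $(h,s)$ stores:

- a lower value $l=l_h(s)$, initially $0$, which never decreases;
- a width $D=D_h(s)$, initially $1$, which never increases;
- an *anchor* $\hat p\in\Delta([A])$, initially uniform.

Put $l_{H+1}=D_{H+1}=0$.

Before each episode, every node proposes a pair of mixed actions. A *round* of the node is a visit at which its proposal is played and the outcome $(a,b,s')$ is reported to it. The node then forms
$$w=D_{h+1}(s'),\qquad Y^-=\min\{1,\ r_h(s,a,b)/H+l_{h+1}(s')\},$$
$$Y^+=\min\{1,\ r_h(s,a,b)/H+l_{h+1}(s')+w\}.$$
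These use the values stored at the start of the episode; updates take effect at its end. Note that $0\le Y^-\le Y^+\le1$ and $Y^+-Y^-\le w$.

While $D>K^{-1/2}$, the node runs *blocks*. Once $D\le K^{-1/2}$ it *retires*: it proposes $\hat p$ and the uniform column distribution, and never changes again.

**Learning rounds.** During a block, $l,D,\hat p$ are fixed. Put
$$\rho=D^2/N,\qquad W=1/\rho-1,\qquad \eta=D/(16N).$$
Start with $p_0=\hat p$, $C_0=0$, and uniform $x_1\in\Delta([A])$ and $y_1\in\Delta([B])$. For learning round $t=1,2,\dots$, define
$$p_t=(1-\rho)p_{t-1}+\rho x_t,\qquad R_t(a)=x_t(a)/p_t(a)\le1/\rho,$$
and propose $(p_t,y_t)$. After observing the actions $(a_t,b_t)$, form the nonnegative losses
$$z_t(a)=\frac{\mathbf 1\{a_t=a\}(1-Y_t^+)}{p_t(a)}+DR_t(a),\qquad z'_t(b)=\frac{\mathbf 1\{b_t=b\}R_t(a_t)Y_t^-}{y_t(b)}.$$
Then set
$$Z_t=\sum_a\frac{x_t(a)}{1+\eta z_t(a)},\qquad m_t=-\frac{\log Z_t}{\eta},\qquad x_{t+1}(a)=\frac{(1-\xi)x_t(a)}{(1+\eta z_t(a))Z_t}+\frac\xi A.$$
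Define $Z'_t,m'_t,y_{t+1}$ in the same way from $y_t,z'_t,B$. Finally, put
$$\gamma_t=1+D-m_t-m'_t,\qquad C_t=C_{t-1}+(1-\alpha)D-\gamma_t.$$

**End of a block.** The block ends at the first $T$ with $|C_T|\ge6\iota/\eta$.

- If $C_T<0$, the block *fails*, and $l,D,\hat p$ are unchanged.
- If $C_T>0$, it *succeeds*. Compute
$$p'=\frac{W\hat p+\sum_{t\le T}x_t}{W+T},\qquad l'=\frac{Wl+\sum_{t\le T}m'_t-2\iota/\eta}{W+T}.$$
If $l'>l$, replace $(l,\hat p)$ by $(l',p')$. Whether or not $l'>l$, replace $D$ by $(1-\alpha)D$.

**Audits (Theorem 1 only).** To audit a strategy $p$, test each column $b$ in turn. The test proposes $p$ and the pure action $b$ in successive rounds, until the sum of $(1-\alpha)D-w$ over this test reaches $\iota/\alpha$. Audit rounds change none of the learning variables.

Each block begins with an audit of $p_0$. It also audits $p_t$ after each learning round $t$ that is a multiple of $\lceil\alpha D/\rho\rceil$ and does not end the block.

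## 3. Analysis of the local learner

### 3.1 The good event

Let $\mathbb E_t$ denote expectation given the history just before the actions of a round are drawn. For positive adapted variables $X_t$, the product $\prod_t X_te^{1-\mathbb E_tX_t}$ is a supermartingale, since $ue^{1-u}\le1$. By Markov's inequality, over any fixed interval of episodes,
$$\sum\log X_t\le\sum(\mathbb E_tX_t-1)+\iota\tag{1}$$
with probability at least $1-e^{-\iota}$. This use of a logarithmic transform follows Neu [13].

At each node, apply (1) to the following $d+4$ sequences, taking $X=1$ in episodes without a round of the stated type:

- in learning rounds, $1+\eta z_t(a)$ for each $a$, $1+\eta z'_t(b)$ for each $b$, $Z_t$, $Z'_t$, and $e^{-\alpha w^2}$;
- in audit rounds, $e^{-\alpha w}$.

Let $\mathcal E$ be the event that (1) holds for all these sequences, all nodes and all intervals. A union bound gives $\Pr(\mathcal E)\ge1-\delta$. We work on $\mathcal E$ for the rest of Section 3.

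For $u\in[0,1]$ we have $e^{-\alpha u}-1\le-\alpha(1-\alpha)u$. So over every interval,
$$(1-\alpha)\sum\mathbb E_tu\le\sum u+\iota/\alpha,\tag{2}$$
both for $u=w^2$ in learning rounds and for $u=w$ in audit rounds.

Now let $I$ be an interval of learning rounds within one block. All entries of $x_t,p_t,\hat p$ are at least $\xi/A$, and those of $y_t$ are at least $\xi/B$. Since $x_t=p_t+W(p_t-p_{t-1})$,
$$R_t(a)-1=W\Big(1-\frac{p_{t-1}(a)}{p_t(a)}\Big)\le W\log\frac{p_t(a)}{p_{t-1}(a)}.$$
Telescoping gives
$$\sum_IR_t(a)\le|I|+\iota/\rho.\tag{3}$$

The update rule gives
$$\eta m_t\le\log(1+\eta z_t(a))+\log\frac{x_{t+1}(a)}{x_t(a)}-\log(1-\xi).$$
Over $I$, the last two terms sum to at most $\log(2KA)+1\le\iota$. The same argument applies to columns. By (1), for all $a$ and $b$,
$$\sum_Im_t\le\sum_I\mathbb E_tz_t(a)+\frac{2\iota}\eta,\qquad \sum_Im'_t\le\sum_I\mathbb E_tz'_t(b)+\frac{2\iota}\eta.\tag{4}$$

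### 3.2 The intervals are valid and the proposals are safe

Fix a node and write $v=v_h(s)$ and $M=M_{h,s}$. In terms of the currently stored values, define
$$F(a,b)=r_h(s,a,b)/H+(P_hl_{h+1})(s,a,b),\qquad f(p)=\min_b\,p^\top Fe_b,$$
$$\omega(p)=\max_b\sum_ap(a)\,(P_hD_{h+1})(s,a,b).$$
The matrix $F$ is nonnegative and entrywise nondecreasing in time. The function $\omega$ is convex in $p$ and nonincreasing in time.

**Lemma 4.** Before and after every episode, each node and its row proposal $p$ satisfy:

(a) $l\le f(\hat p)\le v\le l+D$;

(b) $f(p)\ge v-289\iota D$;

(c) if audits are used, $\omega(p)\le(1+4\alpha)D$.

*Proof.* Use backward induction on $h$. We may assume that $l_{h+1}\le v_{h+1}\le l_{h+1}+D_{h+1}$ at all times. Then $F\le M$, so $f\le v$. Also $Y^+\ge r_h/H+v_{h+1}(s')$, so
$$\mathbb E_tz_t(a)\le1-(My_t)_a+DR_t(a).$$
Insert this in (4), use (3) and $D/\rho=1/(16\eta)$, and average over a maximin strategy of $M$. This gives
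$$\sum_Im_t\le|I|(1+D-v)+3\iota/\eta.\tag{5}$$
Importance weighting gives $\mathbb E_tz'_t(b)\le x_t^\top Fe_b$, where $F$ may be taken at round $t$ or at any later time. So, with the current $F$,
$$\sum_Im'_t\le\sum_Ix_t^\top Fe_b+2\iota/\eta.\tag{6}$$

(a) The claim holds initially and is preserved when $F$ increases. Consider a successful block. By (6) and $f(\hat p)\ge l$, we have $f(p')\ge l'$. By (5) and $v\le l+D$,
$$\begin{aligned}(W+T)v&\le W(l+D)+\sum_{t\le T}(m'_t+\gamma_t)+3\iota/\eta\\&=(W+T)l'+WD+5\iota/\eta+T(1-\alpha)D-C_T.\end{aligned}$$
Since $WD\le\iota/\eta$ and $C_T\ge6\iota/\eta$, we get $v\le l'+(1-\alpha)D$. The new lower value is $\max(l,l')$, so (a) is preserved.

(b) The anchor satisfies (b) by (a). Any other proposal is some $p_t$ with $|C_j|<6\iota/\eta$ for all $j<t$. Fix $b$ and put $g_j=v-x_j^\top Fe_b-D\le1$. Adding (5) and (6) on $I=[i,t-1]$ gives, for every $1\le i\le t$,
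$$\sum_{j=i}^tg_j\le C_{i-1}-C_{t-1}+5\iota/\eta+1\le18\iota/\eta.$$
The weights $(1-\rho)^{t-j}$ increase to $1$ as $j$ increases to $t$. Hence $\sum_j(1-\rho)^{t-j}g_j$ is a convex combination of these suffix sums. We have
$$p_t=(1-\rho)^t\hat p+\rho\sum_{j\le t}(1-\rho)^{t-j}x_j\quad\text{and}\quad v-\hat p^\top Fe_b\le D.$$
It follows that $v-p_t^\top Fe_b\le D+18\rho\iota/\eta=D+288\iota D$.

(c) When the test of column $b$ ends, (2) shows that the average of $\mathbb E_tw$ over the test is at most $D$. Widths never increase. So once an audit of $p$ is complete, $\omega(p)\le D$ from then on, where $D$ is the width of that block.

Each $p_t$ with $t\ge1$ is at most $\lceil\alpha D/\rho\rceil$ averaging steps from a strategy whose audit is complete. Each step increases $\omega$ by at most $\rho\le\alpha D$. Hence $\omega(p_t)\le(1+2\alpha)D$.

It remains to check the anchors. Initially $\omega\le1=D$. After a failure, the anchor has already been audited at the same width. After a success, the identity
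$$Wp_0+\sum_{t\le T}x_t=\sum_{t\le T}p_t+Wp_T$$
shows that the anchor, old or new, is a convex combination of $p_0,\dots,p_T$. So its value of $\omega$ is at most $(1+2\alpha)D\le(1+4\alpha)(1-\alpha)D$, and $(1-\alpha)D$ is the new width. ∎

### 3.3 Squared widths propagate almost without loss

**Lemma 5.** Let $\Gamma=330N\iota^2/\alpha$. At any time, summing over all past rounds of a node,
$$(1-5\alpha)\sum D^2\le\sum w^2+\Gamma.$$

*Proof.* **Step 1: one learning round.** Write $R=R_t(a_t)$ and $\kappa=\mathbb E_t(R-1)^2$. Then $\mathbb E_tR=1$ and $\mathbb E_tR^2=\langle x_t,R_t\rangle=1+\kappa$. We have
$$\langle x_t,z_t\rangle+\langle y_t,z'_t\rangle\ge R(1-w)+D(1+\kappa).$$
Using $Rw\le DR^2/2+w^2/(2D)$, we obtain
$$\mathbb E_t\big[\langle x_t,z_t\rangle+\langle y_t,z'_t\rangle\big]\ge1+\frac D2(1+\kappa)-\frac{\mathbb E_tw^2}{2D}.\tag{7}$$

Next, $R_t(a)^2\le2+2(R_t(a)-1)^2$ and $x_t\le p_t/\rho$ give $\langle x_t,R_t^2\rangle\le2+2\kappa/\rho$. Since $D\le 1$ and $D^2/\rho=N$,
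$$\mathbb E_t\langle x_t,z_t^2\rangle\le2\sum_aR_t(a)+4+4N\kappa,\qquad \mathbb E_t\langle y_t,(z'_t)^2\rangle\le B(1+\kappa).\tag{8}$$

Define $\bar\gamma_t=1+D+\eta^{-1}\mathbb E_t[Z_t+Z'_t-2]$. Apply $1/(1+u)\le1-u+u^2$ for $u\ge0$, followed by (7) and (8). The resulting coefficient of $\kappa$ is $-D/2+\eta(4N+B)$, which is negative because $B\le N$. Therefore
$$2D\bar\gamma_t\le D^2+\mathbb E_tw^2+\frac{D^2}{8N}\Big(2\sum_aR_t(a)+4+B\Big).\tag{9}$$

**Step 2: all learning rounds.** Consider a block, finished or not, with $T$ learning rounds so far. By (3), $2A+B+4\le4d$ and $N\ge d/\alpha$, the last term of (9) sums over the block to at most $\alpha TD^2+N\iota$.

The ratio $2D/\eta=32N$ is the same in every block. Applying (1) to $Z_t$ and to $Z'_t$ over the whole history thus gives
$$\sum2D\gamma_t\le\sum2D\bar\gamma_t+64N\iota.$$
In each block, $2DC_T=2(1-\alpha)TD^2-\sum_{t\le T}2D\gamma_t$. Combining these facts,
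$$(1-3\alpha)\sum_{\rm learn}D^2\le\sum_{\rm learn}\mathbb E_tw^2+64N\iota+\sum_{\rm blocks}(2DC_T+N\iota).\tag{10}$$

**Step 3: audits, if used.** In any test, finished or not, the sum of $(1-\alpha)D-w$ is at most $\iota/\alpha+1\le2\iota/\alpha$. Also,
$$(1-2\alpha)D^2-w^2\le(1-\alpha)^2D^2-w^2\le2(1-\alpha)D\big((1-\alpha)D-w\big).$$
So the left side sums to at most $4BD\iota/\alpha$ over one audit. A block has at most $1+TD/(\alpha N)$ audits. With $N=4d\iota/\alpha^3$, their total is at most $N\iota+\alpha TD^2$. Adding this to (10) gives, with or without audits,
$$(1-4\alpha)\sum_{\rm learn,\,audit}D^2\le\sum_{\rm learn}\mathbb E_tw^2+\sum_{\rm audit}w^2+64N\iota+\sum_{\rm blocks}(2DC_T+2N\iota).\tag{11}$$

**Step 4: the sum over blocks.** A failed block has $2DC_T\le-192N\iota$, so its contribution is negative.

For the other blocks we bound the overshoot of $C_t$. We have $\eta z_t(a)\le KA/8+1/16$. Because $D>K^{-1/2}$, we also have $\eta z'_t(b)\le2KB\eta/\rho\le K^{3/2}B/8$. Thus $Z_t,Z'_t\ge e^{-\iota}$, and
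$$C_t-C_{t-1}\le m_t+m'_t\le2\iota/\eta.$$
A successful or unfinished block therefore has $C_T\le8\iota/\eta$ and contributes at most $258N\iota$. There is at most one such block for each value $D=(1-\alpha)^j>K^{-1/2}$, so there are at most $1+(\log K)/(2\alpha)\le\iota/\alpha$ of them. The last sum in (11) is thus at most $258N\iota^2/\alpha$.

Substitute this in (11), multiply by $1-\alpha$, and apply (2) to $w^2$. Rounds after retirement add at most $1$ to $\sum D^2$. The additive terms total at most $258N\iota^2/\alpha+64N\iota+\iota/\alpha+1\le\Gamma$. ∎

### 3.4 Consequences for the whole game

A superscript $k$ on a stored value denotes its value at the start of episode $k$. Let $s_h^k$ be the state at step $h$ of that episode.

**Lemma 6.** Suppose that in each episode $k\le n$, exactly the visits at steps $j_k,\dots,H$ are rounds, where $j_k$ is chosen before the episode. Then
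$$\sum_{k\le n}D^k_{j_k}(s^k_{j_k})^2\le\Lambda:=2HS\Gamma=O(H^2SN\iota^2).$$

*Proof.* Let $U_h$ be the sum of $D_h^k(s_h^k)^2$ over episodes with $j_k\le h$. Let $J_h$ be the same sum over episodes with $j_k=h$. Then $U_1=J_1$ and $U_{H+1}=J_{H+1}=0$. Put $\theta=1-5\alpha$, so that $\theta^H\ge1/2$. Summing Lemma 5 over the states at step $h$ gives
$$\theta U_h\le U_{h+1}-J_{h+1}+S\Gamma.$$
Multiply by $\theta^{-h}$ and sum over $h$. This gives $\sum_h\theta^{-(h-1)}J_h\le2HS\Gamma$. ∎

Let $\mu$ be the Markov policy formed by the current row proposals, and $\hat\mu$ the one formed by the current anchors.

**Lemma 7.** We have
$$\mathrm{Ex}(\hat\mu)\le HD_1(s_1),\qquad \mathrm{Ex}(\mu)\le289\,\iota H\max_\nu\sum_{h=1}^H\mathbb E^{\mu,\nu}D_h(s_h).$$

*Proof.* The inequalities $f(\hat p)\ge l$ and backward induction give $V_h^{\hat\mu,\nu}\ge Hl_h$ for every $\nu$. Together with $v_1\le l_1+D_1$, this proves the first bound. For the second, telescoping gives
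$$V_1^*(s_1)-V_1^{\mu,\nu}(s_1)=H\sum_h\mathbb E^{\mu,\nu}\big[v_h(s_h)-M_{h,s_h}(a_h,b_h)\big].$$
Now use $M\ge F$ and Lemma 4(b). ∎

## 4. Proof of Theorem 1

**Algorithm.** Use nodes with audits. For the first $n=\lceil K/(H\iota)\rceil$ episodes, both players follow the proposals and every visit is a round. In the remaining episodes, the max-player follows the final anchor policy and the min-player follows any Markov policy. Each node stores $O(d)$ numbers, including the running sums of $x_t$ and $m'_t$, and each round takes $O(d)$ operations.

**Analysis.** Work on $\mathcal E$. Here $\Lambda=O(H^5Sd\iota^3)$. By Lemma 4(c), for $k\le n$ and every $\nu$ and $h$,
$$\mathbb E^{\mu^k,\nu}D_h^k(s_h)\le(1+4\alpha)^HD_1^k(s_1)\le2D_1^k(s_1).$$
Lemma 7 then gives
$$\mathrm{Ex}(\mu^k)\le578\,\iota H^2D_1^k(s_1)\qquad(k\le n).\tag{12}$$

Widths never increase, so by Lemma 7 each later episode costs at most $(H/n)\sum_{k\le n}D_1^k(s_1)$. Use $K/n\le H\iota$, Lemma 6 with $j_k=1$, and Cauchy–Schwarz to get
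$$\mathrm{Reg}_K\le579\,\iota H^2\sum_{k\le n}D_1^k(s_1)\le579\,\iota H^2\sqrt{n\Lambda}.$$
If $K\ge H\iota$, then $n\le2K/(H\iota)$ and the right side is $O(H^4\iota^2\sqrt{SdK})$. If $K<H\iota$, the trivial bound $\mathrm{Reg}_K\le HK$ suffices.

For the second claim, take $n=K$ instead. Monotonicity and Lemma 6 give $D_1^k(s_1)\le\sqrt{\Lambda/k}$ for every $k$. Substitute this in (12). ∎

## 5. Proof of Theorem 2

Use nodes without audits, so that $\Lambda=O(H^3Sd\iota^2)$. Let $n=\lceil K/(H\iota)\rceil$ again. As before, we may assume $K\ge H\iota$.

**Algorithm.** Before episode $k\le n$, let $\mu^k$ consist of the row proposals. Let $c_h(s,a,b)$ be the visit counts and $\hat P_h$ the empirical kernels, arbitrary where the count is zero. Put $\beta_h=4HS\iota/\max(1,c_h)$. For each $j\in[H]$, set $G_j^j=D_j$, and for $h<j$ set
$$G_h^j(s)=\max_b\sum_a\mu_h^k(a\mid s)\min\Big\{1,\ \big(1+\tfrac1H\big)\big(\hat P_hG_{h+1}^j+\beta_h\big)(s,a,b)\Big\}.$$
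Let $j_k$ maximize $G_1^j(s_1)$, and call the maximum $\Phi_k$.

At steps $h<j_k$, the min-player takes an action attaining the maximum in $G_h^{j_k}$. At steps $h\ge j_k$ it follows the column proposals, and only those visits are rounds. Both policies are Markov. After episode $n$, the max-player follows the final anchor policy.

**Analysis.** By Bernstein's inequality and a union bound, with probability at least $1-\delta$, every transition probability $P$ and its estimate $\hat P$ from $1\le c\le K$ samples satisfy
$$|\hat P-P|\le\sqrt{\frac{4P\iota}c}+\frac{2\iota}c\le\frac P{2H}+\frac{4H\iota}c.$$
Let $\mathcal E'$ be the intersection of this event with $\mathcal E$, so that $\Pr(\mathcal E')\ge1-2/K$. On $\mathcal E'$, every $g\in[0,1]^S$ satisfies $|(\hat P_h-P_h)g|\le P_hg/(2H)+\beta_h$. Therefore
$$P_hg\le\big(1+\tfrac1H\big)(\hat P_hg+\beta_h)\le\big(1+\tfrac1H\big)^2P_hg+4\beta_h.\tag{13}$$

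The left inequality and backward induction give $\Phi_k\ge\mathbb E^{\mu^k,\nu}D_j^k(s_j)$ for all $j$ and $\nu$. In particular, $\Phi_k\ge D_1^k(s_1)$. So by Lemma 7, on $\mathcal E'$,
$$\mathrm{Reg}_K\le\Big(289\iota H^2+\frac{HK}n\Big)\sum_{k\le n}\Phi_k\le290\,\iota H^2\sum_{k\le n}\Phi_k.\tag{14}$$

Now unroll the right inequality of (13) along the executed policies. On $\mathcal E'$ this gives $\Phi_k\le e^2\,\mathbb E[X_k\mid\text{episodes before }k]$, where
$$X_k=D^k_{j_k}(s^k_{j_k})+4\sum_h\beta_h^k(s_h^k,a_h^k,b_h^k)\ge0.$$

By Lemma 6, the width terms sum over $k\le n$ to at most $\sqrt{n\Lambda}$ on $\mathcal E'$. They always sum to at most $K$. Since $\sum_{c=0}^{K-1}1/\max(1,c)\le\iota$, the remaining terms always sum to at most $16H^2S^2AB\iota^2$. Hence
$$\mathbb E\Big[\mathbf 1_{\mathcal E'}\sum_{k\le n}\Phi_k\Big]\le e^2\,\mathbb E\sum_{k\le n}X_k\le e^2\big(\sqrt{n\Lambda}+2+16H^2S^2AB\iota^2\big).$$
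Insert this in (14) and use $n\le2K/(H\iota)$. The complement of $\mathcal E'$ adds at most $2H$ to the expected regret. ∎

## 6. Proof of Proposition 3

This is the standard bandit change-of-measure argument. We include it because the dependence on $B$ must be checked for the one-sided regret.

Let $d_0=\max(A,B)$ and $\varepsilon^2=Sd_0/(32K)\le1/32$. Steps 1 and 2 have zero reward. Step 1 moves to a uniformly random state. Step 2 moves to one of two states, which are absorbing from then on. The winning state pays $1$ per step and the other pays $0$.

For each $s$, draw $(a_s,b_s)$ independently and uniformly from $[A]\times[B]$. At step 2, the probability of winning from $(s,a,b)$ is
$$\tfrac12+\varepsilon\mathbf 1\{a=a_s\}\quad\text{if }A\ge B,\qquad\quad \tfrac12-\varepsilon\mathbf 1\{a\ne a_s,\ b=b_s\}\quad\text{if }A<B.$$
Only $P_2$ is random, so this prior is a product over steps, as [1] requires. In both cases,
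$$\mathrm{Ex}(\mu)=\frac{(H-2)\varepsilon}S\sum_s\big(1-\mu_2(a_s\mid s)\big).$$

Fix $s$ and the labels of all other states. Let $\mathbb P_0$ be the law of the interaction when the winning probability at $s$ is identically $1/2$. We have $\mathrm{KL}(\mathrm{Ber}(\frac12)\,\|\,\mathrm{Ber}(\frac12\pm\varepsilon))\le4\varepsilon^2$. By the chain rule, $\mathrm{KL}(\mathbb P_0\|\mathbb P_{a_s,b_s})$ is at most $4\varepsilon^2$ times the $\mathbb P_0$-expected number of plays at $(2,s)$ of $a_s$ (first case) or $b_s$ (second case). Its average over $(a_s,b_s)$ is therefore at most $4\varepsilon^2K/(Sd_0)=1/8$.

By the inequalities of Pinsker and Jensen, the average total variation distance is at most $1/4$. So $\mathbb E\,\mu_2^k(a_s\mid s)\le1/A+1/4\le3/4$ for every $k$. The Bayesian regret is thus at least $(H-2)\varepsilon K/4\ge(H-2)\sqrt{SdK}/32$. ∎
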